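\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{example}{Example}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\Px}{\mathtt{P}}
\newcommand{\Ex}{\mathtt{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title{Backbone decomposition of general superprocesses:\\ a necessary and sufficient condition.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider superprocesses with an arbitrary Borel right motion and a spatially dependent, non-local branching mechanism, and we find all finite functions $w$ for which the backbone decomposition with intensity $w$ holds. The function must be excessive for the cumulant semigroup, and one explicit additive functional of the motion must be finite. The second condition is automatic for bounded $w$, but can fail even for the intensity associated with extinction. Neither Grey's condition nor the existence of excursion measures is assumed. The decomposition extends to mechanisms with infinite mean and locally bounded coefficients.
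\end{abstract}

\section{Introduction and main results.}

A backbone (or skeleton) decomposition builds a superprocess $X$ from a branching particle system, along whose paths independent pieces of a less fertile superprocess are grafted. The two are linked by a function $w$: at time $t$ the particles form a Poisson sample with intensity $wX_t$. For quadratic branching such representations go back to Evans and O'Connell \cite{EO} and Engl\"ander and Pinsky \cite{EP}. Fleischmann and Swart \cite{FS} obtained embedded particle systems from supersolutions of the stationary equation.

For continuous-state branching processes, Duquesne and Winkel \cite{DW} constructed a backbone for each constant $w$ at or above the largest root of the mechanism, and Bertoin et al.\ \cite{BFM} studied the prolific individuals, which correspond to the root itself. Foucart and H\'enard \cite{FH} recently revisited these results by intertwining, and showed that below the root particles must be created spontaneously. Berestycki et al.\ \cite{BKM} gave the pathwise construction for superprocesses with a local, spatially independent mechanism.

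Later work went in two directions. Spatially dependent \emph{local} mechanisms were treated by Kyprianou et al.\ \cite{KPR} and Eckhoff et al.\ \cite{EKW} for diffusions and a locally bounded martingale function $w$; see also \cite{FFK}. Chen et al.\ \cite{CRY} allowed symmetric Hunt motions, assuming that $w$ is bounded and that suitable excursion measures exist. \emph{Non-local} mechanisms were treated by Murillo-Salas and P\'erez \cite{MP}, and in the multitype setting by Fekete, Palau, Pardo and P\'erez \cite{FPPP}, which is our starting point. In both papers the motion is a conservative diffusion, the branching rates do not depend on the position, the mean is finite, and extinction in finite time has positive probability. In \cite{FPPP} there are finitely many types and the mean matrix is irreducible.

Here all of these assumptions are removed. One might expect every finite martingale function to give a decomposition. This is false (Example \ref{ex}). Theorem \ref{main} identifies the law of the dressed backbone for every finite excessive function, and so gives the exact condition under which this law is that of $X$. Theorem \ref{general} covers infinite means and unbounded coefficients.

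The three kinds of immigration are those of \cite{DW,BKM}, the transformed motion is modelled on \cite{EP,KPR,EKW}, and the last step of the proof is the intertwining argument of \cite{RP,BKM}. The main difference is that we never write an equation for $w$, which is unbounded and need not satisfy one. We use an inequality for $w$, and we identify the successive generations of the backbone with a Picard scheme for the cumulant equation.

\subsection{Superprocesses with non-local branching.}

Let $E$ be a Lusin space, $\M(E)$ the space of finite measures on $E$, and $\mathcal B_b^+$ the set of bounded non-negative Borel functions. We write $\la f,\nu\ra$ or $\nu(f)$ for integrals, $\|\nu\|$ for total mass and $\|f\|$ for the supremum norm. We put $\nu_x=\nu(\{x\})$ and $\nu^x=\nu-\nu_x\delta_x$, and use the convention $0\cdot\infty=0$.

The motion $(\xi,\Px_x)$ is a Borel right process on $E$ with semigroup $(P_t)$ and lifetime $\zeta$. Functions vanish at the cemetery. The branching mechanism is
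\begin{equation}\label{psi}
\psi(x,f)=b(x)f(x)+\beta(x)f(x)^2-\eta(x,f)+\int\big(\e^{-\nu(f)}-1+\nu_xf(x)\big)\Pi(x,\ud\nu),
\end{equation}
where $b$ and $\beta\ge0$ are Borel, $\eta$ is a kernel on $E$, and $\Pi$ is a kernel from $E$ to $\M(E)\setminus\{0\}$. Until Section \ref{sec:general} we assume
\begin{equation}\label{bdd}
c:=\sup_{x}\Big(|b(x)|+\beta(x)+\eta(x,1)+\int\big(\|\nu\|\wedge\|\nu\|^2+\|\nu^x\|\big)\Pi(x,\ud\nu)\Big)<\infty .
\end{equation}
This is the general class of Li \cite{Li}. By Theorems 2.21 and 5.12 there, for $f\in\mathcal B_b^+$ the equation
\begin{equation}\label{cum}
V_tf(x)=\Ex_x\Big[f(\xi_t)-\int_0^t\psi(\xi_s,V_{t-s}f)\,\ud s\Big]
\end{equation}
has a unique non-negative solution that is bounded on finite time intervals, and there is a right process $(X,\PP_\mu)$ in $\M(E)$, the $(\xi,\psi)$-superprocess, with $\EE_\mu\e^{-\la f,X_t\ra}=\e^{-\la V_tf,\mu\ra}$. We extend $V_t$ to Borel $f:E\to[0,\infty]$ by monotone limits. The model of \cite{FPPP} is the case $E=\mathbb R^d\times\{1,\dots,\ell\}$ in which the motion preserves the type, offspring are born at the position of the parent, and the coefficients depend only on the type.

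The \emph{local projection} of $\psi$ is
\[
\psi_0(x,z)=b(x)z+\beta(x)z^2+\int\big(\e^{-z\nu_x}-1+z\nu_x\big)\Pi(x,\ud\nu),\qquad z\ge0,
\]
and $\psi_0'$ denotes its derivative in $z$.

\begin{defi}
A Borel function $w:E\to[0,\infty)$ is \emph{excessive} if $V_tw\le w$ for all $t$ and $V_tw\to w$ pointwise as $t\downarrow0$. It is a \emph{martingale function} if $V_tw=w$ for all $t$.
\end{defi}

Only excessive functions can be the intensity of a backbone. Indeed, suppose that $(X,\PP_{\delta_x})$ is coupled with a particle system $Z$ such that, given $X_t$, $Z_t$ is Poisson with intensity $wX_t$. Suppose also that the empty configuration is a trap and that the initial particles live for a positive time. Then
\[
\e^{-V_tw(x)}=\PP(Z_t=0)=\e^{-w(x)}+\PP(Z_0\ne0,\,Z_t=0),
\]
and the last term tends to $0$ with $t$. From now on $w$ is a fixed excessive function. It may vanish and it may be unbounded. Define
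\[
\rho=\inf\Big\{t\geq 0:\int_0^t\psi_0'\big(\xi_s,w(\xi_s)\big)\,\ud s=\infty\Big\}.
\]
The condition that decides whether the decomposition holds is
\begin{equation}\tag{C}\label{C}
\Px_x(\rho<\zeta)=0\qquad\text{for all }x\in E .
\end{equation}

\subsection{The tilted superprocess.}

Put
\[
k(x)=b(x)+2\beta(x)w(x)+\int\nu_x\big(1-\e^{-\nu(w)}\big)\Pi(x,\ud\nu)\in[b(x),\infty],\qquad K_t=\int_0^tk(\xi_s)\,\ud s .
\]

\begin{proposition}\label{reg}
For each $a>0$, the function $w\wedge a$ is $\alpha$-excessive for $\xi$ for some $\alpha$. Almost surely, $t\mapsto w(\xi_t)$ is right-continuous, $\rho>0$, and $\{t:K_t<\infty\}=[0,\rho)$.
\end{proposition}

Since $\psi_0'(x,z)\le2c(1+z)$, condition \eqref{C} holds whenever $w(\xi_t)$ is locally bounded on $[0,\zeta)$. This is so if $w$ is bounded, or if $w$ is locally bounded and $\xi$ has left limits in $E$ before $\zeta$. For Brownian motion it is so for \emph{every} excessive $w$, because $\alpha$-excessive functions are continuous along Brownian paths.

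By Proposition \ref{reg} we may kill $\xi$ at time $\rho$, or at rate $k-b$, and obtain Borel right processes $\xi^\rho$ and $\xi^\dag$ on $E$. Let $V^\rho$ be the cumulant semigroup of the $(\xi^\rho,\psi)$-superprocess. Let $\psi^\circ$ be the mechanism \eqref{psi} with $\Pi$ replaced by $\e^{-\nu(w)}\Pi(x,\ud\nu)$. The \emph{tilted superprocess} is the $(\xi^\dag,\psi^\circ)$-superprocess; its laws are $\PP^\dag_\mu$ and its cumulant semigroup is $V^\dag$. We write
\[
\psi^\dag(x,f)=(k(x)-b(x))f(x)+\psi^\circ(x,f).
\]
For bounded $w$ this equals $\psi(x,f+w)-\psi(x,w)$.

\subsection{Dynkin--Kuznetsov measures.}

Excursion measures need not exist at every point. They are obtained in \cite{FPPP} from extinction in finite time, and for general motions their existence on $\{\beta>0\}$ is part of Assumption 1 of \cite{CRY}. It turns out that they always exist where they are needed.

\begin{proposition}\label{DK}
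There is a Borel set $E_0$ with the following properties.
\begin{itemize}
\item[i)] For $x\in E_0$ there is a $\sigma$-finite measure $\NN^\dag_x$ on right-continuous paths $(0,\infty)\to\M(E)$, Markovian with the transition semigroup of the tilted superprocess, such that
\begin{equation}\label{N}
\NN^\dag_x\big(1-\e^{-\la f,X_t\ra}\big)=V^\dag_tf(x),\qquad t>0,\ f\in\mathcal B_b^+ .
\end{equation}
\item[ii)] For every $x\in E$, $\int_0^\rho\beta(\xi_s)\Ind{\xi_s\notin E_0}\,\ud s=0$ holds $\Px_x$-almost surely.
\end{itemize}
\end{proposition}

We put $\NN^\dag_x=0$ for $x\notin E_0$.

\subsection{The backbone.}

Let $N_{w\nu}$ denote a Poisson random measure with intensity $w\nu$. Define a measure $R(x,\cdot)$ on pairs $(N,\nu)$, consisting of a point measure and a finite measure, by
\begin{align}\label{R}
\int H\,\ud R(x,\cdot)={}&\beta(x)w(x)^2H(2\delta_x,0)+\int H(\delta_y,0)\,w(y)\,\eta(x,\ud y)\\
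&+\int\mathrm E\big[H(N_{w\nu},\nu);\,N_{w\nu}\notin\{0,\delta_x\}\big]\Pi(x,\ud\nu).\notag
\end{align}
Its total mass is
\[
B(x)=\beta(x)w(x)^2+\eta(x,w)+\int\big(1-\e^{-\nu(w)}-\nu_xw(x)\e^{-\nu(w)}\big)\Pi(x,\ud\nu).
\]
Put $q=B/w$ on $\{w>0\}$, $q=0$ elsewhere, and $Q_t=\int_0^tq(\xi_s)\,\ud s$.

\begin{proposition}\label{motion}
If $w(x)>0$, then $M_t=\e^{Q_t-K_t}w(\xi_t)/w(x)$, taken to be $0$ when $\e^{-K_t}w(\xi_t)=0$, is a right-continuous $\Px_x$-supermartingale. Hence there is a right process $(\xi^w,\Px^w_x)$ on $\{w>0\}$ such that $\Ex^w_x[F;t<\zeta]=\Ex_x[FM_t]$ for every non-negative functional $F$ of the path up to time $t$.
\end{proposition}

The \emph{backbone} is the following particle system. A particle moves as $\xi^w$ and branches at rate $q$. If it branches at $x$, a pair $(N,\nu)$ is drawn from $R(x,\cdot)/B(x)$. The particle is replaced by children at the atoms of $N$, and $\nu$ is the \emph{mark} of the branch point. If the lifetime of $\xi^w$ ends first, the particle disappears and leaves neither children nor mark. Children evolve independently. The tree is built generation by generation, and we allow both infinitely many children and explosion. We write $Z_t$ for the point measure of the particles alive at time $t$.

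\subsection{The backbone decomposition.}

\begin{defi}\label{dress}
Run the backbone from a point measure $Z_0=N$ on $\{w>0\}$. Given the marked backbone, graft the following independent pieces on it.
\begin{itemize}
\item[i)] \textbf{Continuous immigration.} Along the path of each particle, Poissonian pieces at rate $2\beta(x)\NN^\dag_x$ when the particle is at $x$.
\item[ii)] \textbf{Discontinuous immigration.} Along the path of each particle, Poissonian pieces at rate $\int\nu_x\e^{-\nu(w)}\PP^\dag_\nu\,\Pi(x,\ud\nu)$ when the particle is at $x$.
\item[iii)] \textbf{Branch point immigration.} At each branch point with mark $\nu$, one piece with law $\PP^\dag_\nu$.
\end{itemize}
A piece $X'$ grafted at time $r\le t$ contributes $X'_{t-r}$ at time $t$. Let $I_t$ be the sum of the contributions, let $\widetilde X$ be independent with law $\PP^\dag_\mu$, and put $\Lambda=\widetilde X+I$. The law of the construction is $\widehat\PP_{(\mu,N)}$. When $N$ is Poisson with intensity $w\mu$, the law is $\widehat\PP_\mu$.
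\end{defi}

Let $\mathcal N_w$ be the set of point measures $N$ on $\{w>0\}$ with $\la1\wedge w^{-1},N\ra<\infty$. It almost surely contains $N_{w\mu}$ for each $\mu\in\M(E)$. Products over point measures count multiplicities.

\begin{theorem}\label{joint}
Let $w$ be excessive. Then $(\Lambda,Z)$ is a Markov process in $\M(E)\times\mathcal N_w$. For $f\in\mathcal B^+_b$ and Borel $g:E\to[0,1]$,
\begin{equation}\label{jointeq}
\widehat\EE_{(\mu,N)}\Big[\e^{-\la f,\Lambda_t\ra}\prod_{z\in Z_t}(1-g(z))\Big]
=\e^{-\la V^\dag_tf,\mu\ra}\prod_{x\in N}\Big(1-\frac{V^\rho_t(f+wg)(x)-V_t^\dag f(x)}{w(x)}\Big).
\end{equation}
\end{theorem}

Our main result follows. Equality in law of processes always means equality of finite-dimensional distributions.

\begin{theorem}\label{main}
Let $w$ be excessive.
\begin{itemize}
\item[a)] For every $\mu\in\M(E)$, $(\Lambda,\widehat\PP_\mu)$ has the law of the $(\xi^\rho,\psi)$-superprocess started from $\mu$. Given $(\Lambda_s,s\le t)$, the measure $Z_t$ is Poisson with intensity $w\Lambda_t$.
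\item[b)] $(\Lambda,\widehat\PP_\mu)$ has the law of $(X,\PP_\mu)$ for every $\mu$ if and only if \eqref{C} holds.
\item[c)] If $w$ is a martingale function and \eqref{C} holds, then every backbone particle has descendants at all later times, and $V^\dag_tf=V_t(f+w)-w$.
\end{itemize}
\end{theorem}

Condition \eqref{C} is not a consequence of the martingale property.

\begin{example}\label{ex}
Let $E=[0,1)\cup\{2,3,\dots\}$ and $p_n=2^{1-n}$. On $[0,1)$ the motion goes to the right at unit speed. At the moment it would reach $1$, it jumps to $n$ with probability $p_n$ and stays there. Take $\psi(x,f)=f(x)^2$ on $[0,1)$ and $\psi(n,f)=p_nf(n)^2-f(n)$. For $x\in[0,1)$,
\[
V_tf(x)=\frac{f(x+t)}{1+tf(x+t)}\quad(t<1-x),\qquad
V_tf(x)=\Big(1-x+\frac1{\sum_np_nV_{t-1+x}f(n)}\Big)^{-1}\quad(t\ge1-x).
\]
Also $V_t\infty(n)=p_n^{-1}(1-\e^{-t})^{-1}$. Hence $w(x)=-\log\PP_{\delta_x}(X_t=0\text{ for some }t)$ is given by $w(n)=1/p_n$ and $w(x)=1/(1-x)$ on $[0,1)$. It is finite, positive and continuous on $E$. As $\sum_np_nw(n)=\infty$, the formulas above show that it is a martingale function. But $\rho=1-x$ and $\zeta=\infty$ under $\Px_x$. So for $\mu=\delta_x$ and $t\ge1-x$ we have $\Lambda_t=0$ almost surely, while $X_t\neq0$ with probability $1-\e^{-w(x)}$.
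\end{example}

\subsection{Prolific individuals.}

Let $\mathcal E=\{\|X_t\|\to0\text{ as }t\to\infty\}$. This event does not require extinction in finite time.

\begin{corollary}\label{prolific}
Suppose that $\PP_\mu(\mathcal E)=\e^{-\la w,\mu\ra}$ for all $\mu$, with $w\in\mathcal B_b^+$. Then the decomposition holds and $\PP^\dag_\mu=\PP_\mu(\,\cdot\,|\,\mathcal E)$. Almost surely, the mass of each grafted piece tends to $0$, whereas for each particle the total mass grafted on it and on its descendants does not. The hypothesis holds in each of the following cases:
\begin{itemize}
\item[i)] the model of \cite{FPPP}, irreducible or not, provided $\mathcal E$ has positive probability from each type;
\item[ii)] $\xi$ is conservative and $\inf_x\psi(x,\theta)>0$ for some constant $\theta>0$.
\end{itemize}
\end{corollary}

In case i), $w$ depends only on the type and $\psi(\cdot,w)=0$. Thus $B=kw$ and $M\equiv1$, and the formulas for the backbone and its dressing reduce to those of \cite{FPPP}. For instance, the two-type mechanism $\psi(i,\theta)=\theta_i\log(1+\theta_i)-\theta_{3-i}$ never leads to extinction in finite time, so \cite{FPPP} does not apply, while Corollary \ref{prolific} does, with $w=\e-1$.

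Excessive functions also give decompositions on a finite horizon, like the one in \cite{EW}, for processes that need not be supercritical. Apply Theorem \ref{main} to the space-time motion on $[0,T)\times E$ and to $w(r,x)=V_{T-r}h(x)$, where $h\in\mathcal B_b^+$. One may also take $h=\infty$ if $V_t\infty$ is bounded for each $t>0$.

\subsection{Infinite mean and unbounded coefficients.}\label{sec:general}

We now drop \eqref{bdd}. Jumps of mass greater than one are treated as entirely non-local. That is, in all the formulas above we redefine $\nu_x=\nu(\{x\})\Ind{\|\nu\|\le1}$, keep $\nu^x=\nu-\nu_x\delta_x$, and exclude the value $\delta_x$ in \eqref{R} only when $\|\nu\|\le1$. We assume that there is a continuous $\chi:E\to[2,\infty)$ such that $\chi(\xi_t)$ is almost surely locally bounded on $[0,\zeta)$ and
\begin{equation}\label{loc}
|b(x)|+\beta(x)+\eta(x,1)+\int1\wedge\big(\nu_x^2+\|\nu^x\|\big)\,\Pi(x,\ud\nu)\le\chi(x).
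\end{equation}
Let $D_n=\{\chi<n\}$. Kill the motion when it leaves $D_n$, discard mass born outside $D_n$, and suppress the jumps with $\|\nu\|>n$. This gives a superprocess of the class \eqref{psi}--\eqref{bdd}. Denote its cumulant semigroup by $V^n$, set to $0$ outside $D_n$.

\begin{theorem}\label{general}
Under \eqref{loc}, the increasing limit $V_tf=\lim_nV^n_tf$ exists. It is the cumulant semigroup of a Markov process $X$ whose values are countable sums of finite measures, possibly of infinite total mass. If $w$ is excessive for $V$ and \eqref{C} holds, then the construction of Definition \ref{dress} can be carried out, $(\Lambda,\widehat\PP_\mu)$ has the law of $(X,\PP_\mu)$ for every $\mu\in\M(E)$, and given $(\Lambda_s,s\le t)$ the measure $Z_t$ is Poisson with intensity $w\Lambda_t$.
\end{theorem}

In this wider class we claim only the sufficiency of \eqref{C}. Throughout the paper $w$ is finite. We do not treat the case $w=\infty$, in which the prolific individuals no longer form a particle system; in the one-type theory this is the case of non-decreasing processes.

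\section{Proofs}

We use two standard facts. The first is the Feynman--Kac formula (cf.\ \cite[Proposition 2.9]{Li}). Let $\kappa_t(x)$ be Borel and bounded on finite time intervals, and for a horizon $t$ put $A_s=\int_0^s\kappa_{t-r}(\xi_r)\,\ud r$. Then $u_t=V_tf$ is the unique non-negative solution, bounded on finite time intervals, of
\begin{equation}\label{FK}
u_t(x)=\Ex_x\Big[\e^{-A_t}f(\xi_t)+\int_0^t\e^{-A_s}\big((\kappa_{t-s}u_{t-s})(\xi_s)-\psi(\xi_s,u_{t-s})\big)\,\ud s\Big].
\end{equation}
The second is that a right-continuous multiplicative functional $m$ of a right process, with $\Ex_xm_t\le1$, defines a right process on $\{x:\Px_x(m_0=1)=1\}$ whose law on $\{t<\zeta\}$ has density $m_t$ \cite[Sections 61--62, Theorem 62.19]{Sh}.

By \eqref{bdd}, $\psi(x,\cdot)$ is Lipschitz on bounded subsets of $\mathcal B_b^+$, uniformly in $x$, and is continuous under bounded pointwise convergence. Moreover
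\begin{equation}\label{bounds}
\beta(x)f(x)^2-c\|f\|\le\psi(x,f)\le cf(x)(1+f(x)),\qquad\|V_tf\|\le\e^{ct}\|f\| .
\end{equation}
The same holds for $\psi^\circ$, $V^\dag$ and $V^\rho$.

The following inequality replaces the equation for $w$. Put
\[
K^0_t=\int_0^t\psi_0'(\xi_s,w(\xi_s))\,\ud s,\qquad J(x,u)=\int\e^{-\nu_xw(x)}\big(1-\e^{-\nu^x(u)}\big)\Pi(x,\ud\nu).
\]

\begin{lemma}\label{key}
For all $x\in E$ and $t\ge0$,
\begin{equation}\label{keyeq}
\Ex_x\Big[\e^{-K_t}w(\xi_t)+\int_0^t\e^{-K_s}B(\xi_s)\,\ud s\Big]\le w(x).
\end{equation}
The same holds with $K^0$ and $J(\cdot,w)$ in place of $K$ and $B$.
\end{lemma}

\begin{proof}
Define $k(x,u)$ and $B(x,u)$ like $k(x)$ and $B(x)$, with $u$ in place of $w$. Both are increasing in $u$. For $B$, this is because its integrand is $1-(1+a)\e^{-a-a'}$ with $a=\nu_xu(x)$ and $a'=\nu^x(u)$. For bounded $u$, the function $k(\cdot,u)$ is bounded and $B(x,u)=k(x,u)u(x)-\psi(x,u)$.

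Apply \eqref{FK} with $f=w\wedge n$ and $\kappa_t=k(\cdot,V_tf)$. Since $V_tf\le w$, we have $A_s\le K_s$, and therefore
\[
w(x)\ge\Ex_x\Big[\e^{-K_t}f(\xi_t)+\int_0^t\e^{-K_s}B(\xi_s,V_{t-s}f)\,\ud s\Big].
\]
Let $n\to\infty$. As $V_rw$ decreases in $r$, we get for $t\le\delta$
\[
w(x)\ge\Ex_x\Big[\e^{-K_t}w(\xi_t)+\int_0^t\e^{-K_s}B(\xi_s,V_\delta w)\,\ud s\Big].
\]
By the Markov property this can be iterated, so it holds for all $t$. Monotone convergence as $\delta\downarrow0$ gives \eqref{keyeq}.

For the second assertion, note that
\[
\psi(x,u)=\psi_0(x,u(x))-\eta(x,u)-\int\e^{-\nu_xu(x)}\big(1-\e^{-\nu^x(u)}\big)\Pi(x,\ud\nu).
\]
By convexity of $\psi_0$, this gives $\psi_0'(x,u(x))u(x)-\psi(x,u)\ge J(x,u)$ for bounded $u\le w$. Repeat the argument with $\kappa_t(x)=\psi_0'(x,V_tf(x))$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{reg}]
Put $w_a=w\wedge a$ and $\alpha=c(1+a\e^c)$. For $t\le1$, \eqref{bounds} and \eqref{FK} with $\kappa=\alpha$ give
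\[
\e^{-\alpha t}P_tw_a\le V_tw_a\le w\wedge a\e^{ct}\le\e^{ct}w_a .
\]
So $w_a$ is $(\alpha+c)$-supermedian. Next fix $s>0$ and $n$, and put $u_r=V_rw_n\le w$. By \eqref{cum}, the process $u_{s-t}(\xi_t)-\int_0^t\psi(\xi_r,u_{s-r})\,\ud r$, $t\le s$, is a bounded martingale. Backward martingale convergence and the zero-one law show that $u_{s-t}(\xi_t)\to u_s(x)$ in $L^1(\Px_x)$ as $t\downarrow0$. Hence $\liminf_{t\downarrow0}P_tw_a(x)\ge V_sw_n(x)\wedge a$. Letting $n\to\infty$ and then $s\downarrow0$, we see that $w_a$ is $(\alpha+c)$-excessive.

It follows that every $w_a$, and so $w$, is almost surely right-continuous along the paths. Since $w$ is finite, $\rho>0$. Further,
\[
0\le k(x)-\psi_0'(x,w(x))=\int\nu_x\e^{-\nu_xw(x)}\big(1-\e^{-\nu^x(w)}\big)\Pi(x,\ud\nu)\le J(x,w)+c,
\]
as is seen by separating $\|\nu\|\le1$ from $\|\nu\|>1$. By Lemma \ref{key}, $\int_0^tJ(\xi_s,w)\,\ud s<\infty$ almost surely on $\{K_t^0<\infty\}$. Hence $\rho=\inf\{t:K_t=\infty\}$ almost surely. On $\{\rho<\infty,\,K_\rho<\infty\}$, the strong Markov property and $\rho>0$ would give $K_{\rho+\varepsilon}<\infty$ for some $\varepsilon>0$. So this event is null.
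\end{proof}

\begin{proof}[Proof of Proposition \ref{DK}]
As in \cite{CRY,FPPP}, we start from the canonical representation \cite[Theorem 1.36]{Li}
\[
V^\dag_tf(x)=\lambda_t(x,f)+\int\big(1-\e^{-\nu(f)}\big)L_t(x,\ud\nu).
\]
Here $l_t(x):=\lambda_t(x,1)=\lim_{\theta\to\infty}\theta^{-1}V^\dag_t\theta(x)$ is jointly Borel. From $V^\dag_{r+t}\theta\le V^\dag_r(\e^{ct}\theta)$ we get $l_{r+t}\le\e^{ct}l_r$. Thus the set $E_0=\{x:l_{1/n}(x)=0\text{ for all }n\}$ is Borel, and $l_t=0$ on $E_0$ for all $t>0$. For $x\in E_0$, the measures $L_t(x,\cdot)$ form an entrance law for the tilted superprocess restricted to non-zero measures, and the associated Kuznetsov measure satisfies i); see \cite[Proposition 2.8 and Theorem A.40]{Li}.

Let $P^\dag$ be the semigroup of $\xi^\dag$. The cumulant equation for $V^\dag$ and \eqref{bounds} give
\[
\int_0^tP^\dag_s\big(\beta\,(V^\dag_{t-s}\theta)^2\big)\,\ud s\le\theta+c\int_0^t\theta\e^{cs}\,\ud s=\theta\e^{ct}.
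\]
Since $V^\dag_{t-s}\theta\ge\theta l_{t-s}$, dividing by $\theta^2$ and letting $\theta\to\infty$ yields $\int_0^tP^\dag_s(\beta l_{t-s}^2)\,\ud s=0$. The killing functional of $\xi^\dag$ is positive before $\rho$. So almost surely, for almost every $s<\rho$, we have $\beta(\xi_s)l_{t-s}(\xi_s)=0$ for all rational $t>s$. Taking $t$ close to $s$ and using $l_{r+r'}\le\e^{cr'}l_r$, we conclude that $\beta(\xi_s)=0$ or $\xi_s\in E_0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{motion}]
Put $Y_t=\e^{-K_t}w(\xi_t)$. We claim that $\Ex_x[Y_t\sum_{j\le n}Q_t^j/j!]\le w(x)$ for all $x,t,n$. For $n=0$ this is contained in \eqref{keyeq}. To pass from $n$ to $n+1$, use $B\ge qw$ in \eqref{keyeq}, bound $w(\xi_s)$ from below by the induction hypothesis at time $t-s$, and apply the Markov property together with
\[
\int_0^tq(\xi_s)\frac1{j!}\Big(\int_s^tq(\xi_r)\,\ud r\Big)^j\ud s=\frac{Q_t^{j+1}}{(j+1)!}.
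\]
Hence $\Ex_xM_t\le1$, and $M$, being multiplicative, is a supermartingale. In particular $Q_t<\infty$ almost surely on $\{Y_t>0\}$, simultaneously for all rational $t$.

By Proposition \ref{reg} and \eqref{keyeq}, $Y$ is a right-continuous non-negative supermartingale, so it stays at $0$ once it vanishes. If $Y_t>0$, then $Y$ is positive at some later rational time, so $Q$ is finite and continuous near $t$. Thus $M$ is right-continuous, and \cite[Theorem 62.19]{Sh} applies.
\end{proof}

We shall also need that, almost surely,
\begin{equation}\label{null}
\int_0^\infty\e^{-K_s}B(\xi_s)\Ind{w(\xi_s)=0}\,\ud s=0 .
\end{equation}
Indeed, if $T$ is the entrance time of $\{w=0\}$, then $w(\xi_T)=0$ on $\{T<\infty\}$ by right-continuity. Now apply the strong Markov property at $T$ and \eqref{keyeq}.

Theorem \ref{joint} rests on two lemmas. Fix $f\in\mathcal B_b^+$ and $g:E\to[0,1]$ such that $h=f+wg$ is bounded. Put $v_t=V^\dag_tf$ and
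\[
\phi(x,v)=2\beta(x)v(x)+\int\nu_x\e^{-\nu(w)}\big(1-\e^{-\nu(v)}\big)\Pi(x,\ud\nu).
\]
The function $\phi(\cdot,v_t)$ is bounded on finite time intervals. From now on $\kappa_t=k+\phi(\cdot,v_t)$ and, for a horizon $t$,
\[
\Phi_s=\int_0^s\phi(\xi_r,v_{t-r})\,\ud r,\qquad A_s=K_s+\Phi_s .
\]
For $w(x)>0$ let
\[
G_t(x)=\widehat\EE_{(0,\delta_x)}\Big[\e^{-\la f,I_t\ra}\prod_{z\in Z_t}(1-g(z))\Big].
\]
Let $G^n_t(x)$ be the same expectation when only the first $n$ generations, and the pieces grafted on their paths and branch points, are retained. Then $G^0=1$ and $G^n\downarrow G$. Put $y^n=w(1-G^n)$, with $y^n=0$ on $\{w=0\}$, and $u^n=v+y^n$.

\begin{lemma}\label{picard}
For all $n$, $t$ and $x\in E$, we have $\|u^n_t\|\le\e^{ct}\|h\|$ and
\begin{equation}\label{rec}
u^{n+1}_t(x)=\Ex_x\Big[\e^{-A_t}h(\xi_t)+\int_0^t\e^{-A_s}\big((\kappa_{t-s}u^n_{t-s})(\xi_s)-\psi(\xi_s,u^n_{t-s})\big)\,\ud s\Big].
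\end{equation}
\end{lemma}

\begin{proof}
The bound holds for $u^0=v$. Assume it for $u^n$, and first let $w(x)>0$. Let $\tau$ be the minimum of $t$ and the death time of the initial particle. By Campbell's formula, \eqref{N} and Proposition \ref{DK} ii), the pieces grafted along its path contribute the factor $\e^{-\Phi_\tau}$, given the path. The rest of the system contributes a factor $\Theta$, which equals
\begin{itemize}
\item $1-g(\xi_t)$ if the particle is alive at time $t$;
\item $\e^{-\nu(v_{t-s})}\prod_{z\in N}G^n_{t-s}(z)$ if it branches at time $s\le t$ with outcome $(N,\nu)$;
\item $1$ if it has disappeared without branching.
\end{itemize}
We have
\[
1-\e^{-\Phi_\tau}\Theta=\int_0^\tau\e^{-\Phi_s}\phi(\xi_s,v_{t-s})\,\ud s+\e^{-\Phi_\tau}(1-\Theta),
\]
and disappearance contributes nothing to the last term. Given the path, the particle has not branched by time $s<\zeta$ with probability $\e^{-Q_s}$. Also $\Ex^w_x[F\e^{-Q_s};s<\zeta]=\Ex_x[F\e^{-K_s}w(\xi_s)]/w(x)$. Taking expectations and multiplying by $w(x)$, we obtain
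\begin{equation}\label{yeq}
y^{n+1}_t(x)=\Ex_x\Big[\e^{-A_t}(wg)(\xi_t)+\int_0^t\e^{-A_s}\Gamma_{t-s}(\xi_s)\,\ud s\Big],
\end{equation}
where
\[
\Gamma_r(x)=w(x)\phi(x,v_r)+\int\Big(1-\e^{-\nu(v_r)}\prod_{z\in N}G^n_r(z)\Big)R(x,\ud N,\ud\nu).
\]
Here we used $0\le\Gamma\le w\phi+B$ and \eqref{null} to remove the indicator of $\{w(\xi_s)>0\}$. If $w(x)=0$, both sides of \eqref{yeq} vanish by \eqref{keyeq}. So \eqref{yeq} holds on all of $E$.

Write $v,y,G$ for $v_r,y^n_r,G^n_r$, and let $k(x)<\infty$. We have $wG=w-y$ and $\mathrm E\prod_{z\in N_{w\nu}}G(z)=\e^{-\nu(y)}$. The two values excluded in \eqref{R} have probabilities $\e^{-\nu(w)}$ and $\nu_xw(x)\e^{-\nu(w)}$. Therefore, at the point $x$,
\begin{align*}
\Gamma_r={}&\beta(2wv+2wy-y^2)+\eta(x,y)\\
&+\int\Big(1-\e^{-\nu(v+y)}-\e^{-\nu(w)}\big(1-\e^{-\nu(v)}\big)-\nu_xy(x)\e^{-\nu(w+v)}\Big)\Pi(x,\ud\nu).
\end{align*}
On the other hand,
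\begin{align*}
\kappa_r&=b+2\beta(w+v)+\int\nu_x\big(1-\e^{-\nu(w+v)}\big)\Pi(x,\ud\nu),\\
\psi^\dag(x,v)&=(b+2\beta w)v+\beta v^2-\eta(x,v)+\int\Big(\nu_xv(x)-\e^{-\nu(w)}\big(1-\e^{-\nu(v)}\big)\Big)\Pi(x,\ud\nu).
\end{align*}
Since $v$ and $y$ are bounded, all these integrals converge. Comparing terms gives
\begin{equation}\label{alg}
\Gamma_r(x)=\kappa_r(x)y(x)+\psi^\dag(x,v)-\psi(x,v+y).
\end{equation}
Next, \eqref{FK} for the $(\xi^\dag,\psi^\circ)$-superprocess, with the bounded potential $b+\phi(\cdot,v_t)$, reads
\begin{equation}\label{veq}
v_t(x)=\Ex_x\Big[\e^{-A_t}f(\xi_t)+\int_0^t\e^{-A_s}F^*_{t-s}(\xi_s)\,\ud s\Big],\qquad F^*_r=(b+\phi(\cdot,v_r))v_r-\psi^\circ(\cdot,v_r).
\end{equation}
The function $F^*$ is bounded on finite time intervals and equals $\kappa v-\psi^\dag(\cdot,v)$ on $\{k<\infty\}$. Note that $k(\xi_s)<\infty$ for almost every $s$ with $A_s<\infty$. Adding \eqref{veq} to \eqref{yeq} and using \eqref{alg} proves \eqref{rec}.

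Finally, $\kappa\ge b$ and $\psi(x,u)\ge b(x)u(x)-\eta(x,u)-\int\nu^x(u)\Pi(x,\ud\nu)$. So $\kappa u-\psi(\cdot,u)\le(\kappa+c)\|u\|$, and \eqref{rec} gives
\[
u^{n+1}_t(x)\le\e^{ct}\|h\|\,\Ex_x\Big[\e^{-A_t-ct}+\int_0^t\e^{-A_s-cs}(\kappa_{t-s}(\xi_s)+c)\,\ud s\Big]\le\e^{ct}\|h\|.\qedhere
\]
\end{proof}

Because $\kappa$ is unbounded, the fixed point equation associated with \eqref{rec} may have several bounded solutions. The next lemma finds the one that the backbone selects.

\begin{lemma}\label{limit}
We have $v_t+w(1-G_t)=V^\rho_th$ on $E$, where $w(1-G_t)=0$ on $\{w=0\}$.
\end{lemma}

\begin{proof}
By Lemma \ref{picard}, $u^n$ increases to $u=v+w(1-G)$, which is bounded on finite time intervals. Put $\pi_j(s)=\e^{-A_s}(A_s+cs)^j/j!$ for $s<\rho$, and $\pi_j(s)=0$ for $s\ge\rho$. These weights are non-negative and
\begin{equation}\label{sum}
\sum_{j\ge0}\pi_j(s)=\e^{cs}\Ind{s<\rho}.
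\end{equation}
For Borel functions $F_t(x)$ bounded on finite time intervals, define
\begin{align*}
\mathcal R_j[h,F]_t(x)&=\Ex_x\Big[\pi_j(t)h(\xi_t)+\int_0^t\pi_j(s)F_{t-s}(\xi_s)\,\ud s\Big],\\
(\mathcal SF)_t(x)&=\Ex_x\int_0^t\e^{-A_s}(\kappa_{t-s}(\xi_s)+c)F_{t-s}(\xi_s)\,\ud s .
\end{align*}
The Markov property, Fubini's theorem and Proposition \ref{reg} give $\mathcal S\mathcal R_j=\mathcal R_{j+1}$. With $F^n=-\psi(\cdot,u^n)-cu^n$, equations \eqref{rec} and \eqref{veq} say that $u^{n+1}=\mathcal Su^n+\mathcal R_0[h,F^n]$ and $u^0=\mathcal R_0[f,F^*]$. Hence
\[
u^n=\mathcal R_n[f,F^*]+\sum_{j=0}^{n-1}\mathcal R_j[h,F^{n-1-j}].
\]
The functions $F^n$ are uniformly bounded on finite time intervals and converge pointwise to $-\psi(\cdot,u)-cu$. By \eqref{sum} and dominated convergence, the first term tends to $0$, and in the limit
\[
u_t(x)=\Ex_x\Big[\e^{ct}h(\xi_t)\Ind{t<\rho}-\int_0^t\e^{cs}\Ind{s<\rho}\big(\psi(\xi_s,u_{t-s})+cu_{t-s}(\xi_s)\big)\,\ud s\Big].
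\]
This is \eqref{FK} for the motion $\xi^\rho$ and the constant potential $-c$. By uniqueness, $u_t=V^\rho_th$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{joint}]
When $wg$ is bounded, \eqref{jointeq} follows from Lemma \ref{limit} and the independence of $\widetilde X$ and the subtrees of the initial particles. For general $g$, apply this to $g\Ind{w\le n}$ and let $n\to\infty$. The identity of Lemma \ref{limit} extends in the same way.

Take $f=\theta$ and $g=\theta(1\wedge w^{-1})$ with $0<\theta<1$. The fraction in \eqref{jointeq} is at most $1\wedge(2\theta\e^{ct}/w(x))$. So for $N\in\mathcal N_w$ the right-hand side tends to $1$ as $\theta\downarrow0$. Thus $(\Lambda_t,Z_t)\in\M(E)\times\mathcal N_w$ almost surely.

Let $\mathcal G_t$ be generated by the history up to time $t$ of the marked backbone, of $\widetilde X$ and of the grafted pieces. Condition on $\mathcal G_t$. The particles alive at time $t$ initiate independent dressed backbones, by the Markov property of $\xi^w$, the lack of memory of the branching clocks, and the independence of Poisson points in disjoint sets. Every particle alive later is one of them or descends from one of them. Independently of these, $\widetilde X$ and the countably many pieces already grafted continue as independent tilted superprocesses, by the Markov property under $\PP^\dag$ and $\NN^\dag$. Multiplying Laplace functionals, the conditional expectation of $\e^{-\la f,\Lambda_{t+s}\ra}\prod_{z\in Z_{t+s}}(1-g(z))$ is the right-hand side of \eqref{jointeq} at time $s$, with $(\mu,N)=(\Lambda_t,Z_t)$. This is the Markov property.
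\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
a) Let $\EE^\rho_\mu$ refer to the $(\xi^\rho,\psi)$-superprocess. We claim that for $0=t_0<\dots<t_n$, $f_j\in\mathcal B_b^+$ and $g:E\to[0,1]$ with $wg$ bounded,
\begin{equation}\label{fdd}
\widehat\EE_\mu\Big[\e^{-\sum_j\la f_j,\Lambda_{t_j}\ra}\prod_{z\in Z_{t_n}}(1-g(z))\Big]=\EE^\rho_\mu\Big[\e^{-\sum_j\la f_j,X_{t_j}\ra-\la wg,X_{t_n}\ra}\Big].
\end{equation}
For $n=0$ this is Campbell's formula. For $n\ge1$, put $s=t_n-t_{n-1}$ and condition on $\mathcal G_{t_{n-1}}$. By Theorem \ref{joint}, the left-hand side becomes the same expression for the times $t_0,\dots,t_{n-1}$, with $f_{n-1}$ replaced by $f_{n-1}+V^\dag_sf_n$ and $g$ replaced by a function $\tilde g:E\to[0,1]$. By Lemma \ref{limit},
\[
V^\dag_sf_n+w\tilde g=V^\rho_s(f_n+wg)\quad\text{on }E .
\]
In particular $w\tilde g$ is bounded. The induction hypothesis and the Markov property under $\PP^\rho_\mu$ now give \eqref{fdd}.

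Taking $g=0$ identifies the law of $\Lambda$. Then \eqref{fdd} says that the conditional expectation of $\prod_{z\in Z_t}(1-g(z))$ given $(\Lambda_s,s\le t)$ is $\e^{-\la wg,\Lambda_t\ra}$. This is the Poisson property.

b) If \eqref{C} holds, then $\xi^\rho=\xi$ and a) applies. Conversely, equality in law for all $\mu=\delta_x$ gives $V^\rho_t1=V_t1=:u_t$ for all $t$. Fix $t$ and choose, by \eqref{bounds}, a constant $\alpha$ such that $\alpha u_s-\psi(\cdot,u_s)\ge0$ for $s\le t$. Write \eqref{FK} with $\kappa=\alpha$ for $\xi$ and for $\xi^\rho$, and subtract. We get $0\ge\e^{-\alpha t}\Px_x(\rho\le t<\zeta)$ for all $x$ and $t$, which gives \eqref{C}.

c) Use Lemma \ref{limit} with $g=1$ and $V^\rho=V$. For $f=0$ it gives $w(x)\widehat\PP_{(0,\delta_x)}(Z_t\ne0)=V_tw(x)=w(x)$. So the family of a particle never dies out. Consequently $G_t=0$ for $g=1$ and every $f$, and the lemma becomes $V^\dag_tf+w=V_t(f+w)$.
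\end{proof}

\begin{proof}[Proof of Corollary \ref{prolific}]
The Markov property gives $\PP_\mu(\mathcal E\,|\,X_s,s\le t)=\e^{-\la w,X_t\ra}$. So $w$ is a bounded martingale function and Theorem \ref{main} applies. Iterating $V_t(f+w)=V_t^\dag f+w$ shows that $\PP_\mu(\,\cdot\,|\,\mathcal E)$ and $\PP^\dag_\mu$ have the same finite-dimensional distributions. Hence $\PP^\dag_\nu(\mathcal E)=1$ for all $\nu$. By the Markov property, $\mathcal E$ also holds $\NN^\dag_x$-almost everywhere. This proves the claim about the pieces.

Under $\widehat\PP_{\delta_x}$, the event that $\|\Lambda_t\|\to0$ along rational times has probability $\e^{-w(x)}$. Up to a null set it contains $\{Z_0=0\}$, which has the same probability, so the two events coincide almost surely. Condition on $Z_0=\delta_x$. Since $\|\widetilde X_t\|\to0$, we find that almost surely $\|I_t\|$ does not tend to $0$. The same then holds for the subtree of every particle.

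In case i), the vector of total masses is a multitype continuous-state branching process. So $\PP_\mu(\mathcal E)$ is a multiplicative $[0,1]$-valued function of the initial vector, and hence has the required form.

In case ii), \eqref{cum} gives $\|V_t\theta-\theta\|=O(t)$. By the Lipschitz property of $\psi$ and \eqref{cum} again, $V_t\theta\le\theta-\varepsilon t$ for $t\le t_0$, with some $\varepsilon,t_0>0$ such that $\theta'=\theta-\varepsilon t_0>0$. Therefore $V_t\theta$ decreases to a function $w\le\theta$, and $\e^{-\theta\|X_t\|}$ is a bounded submartingale. Thus $\|X_t\|$ converges to some $W\in[0,\infty]$. Letting $t\to\infty$ in $\EE_\mu\e^{-\theta\|X_{t+t_0}\|}\ge\EE_\mu\e^{-\theta'\|X_t\|}$ shows that $W\in\{0,\infty\}$. Hence $\PP_\mu(\mathcal E)=\EE_\mu\e^{-\theta W}=\e^{-\la w,\mu\ra}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
We represent $X$ as a weighted projection of a superprocess that satisfies \eqref{bdd}. The function $w$ then lifts to an unbounded excessive function, to which Theorem \ref{main} applies.

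\emph{Step 1: the lifted process.} Let $\bar E=\{(x,m):x\in E,\ m\ge\chi(x)\}$. With $C_t=\int_0^t\chi(\xi_s)\,\ud s$, put
\[
m_t=\e^{C_t}\max\Big(m_0,\ \sup_{s\le t}\chi(\xi_s)\e^{-C_s}\Big),\qquad t<\zeta .
\]
The process $m$ is finite and right-continuous, and $m_{t+r}$ is obtained from $m_t$ and the shifted path by the same formula. So $(\xi,m)$ is a Borel right process on $\bar E$. The multiplicative functional $(m_0/m_t)\exp(-\int_0^tb(\xi_s)\ud s)$ is non-increasing and is positive before $\zeta$. Let $\bar\xi$ be $(\xi,m)$ killed by it.

For $z=(x,m)$ and $\nu\in\M(E)$, put $m'(y)=m\chi(x)\chi(y)(1\vee\|\nu\|)$ and
\[
\bar\nu=\frac{\nu_x}m\,\delta_z+\int\frac{\nu^x(\ud y)}{m'(y)}\,\delta_{(y,m'(y))}.
\]
Let $\bar\Pi(z,\cdot)$ be the image of $m\Pi(x,\cdot)$ under $\nu\mapsto\bar\nu$, and set
\[
\bar b=0,\qquad\bar\beta(z)=\frac{\beta(x)}m,\qquad\bar\eta(z,\cdot)=\int\frac{\eta(x,\ud y)}{\chi(x)\chi(y)}\,\delta_{(y,\,m\chi(x)\chi(y))}.
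\]
We have $\|\bar\nu\|\le1$. By \eqref{loc}, each of $\bar\beta(z)$, $\bar\eta(z,1)$, $\int\bar\nu_z^2\,\ud\bar\Pi(z,\cdot)$ and $\int\|\bar\nu^z\|\,\ud\bar\Pi(z,\cdot)$ is at most $1$. So these coefficients define a mechanism $\bar\psi$ satisfying \eqref{bdd}. Let $\bar X$ be the $(\bar\xi,\bar\psi)$-superprocess and $\bar V$ its cumulant semigroup. For $\bar f(x,m)=mf(x)$ with $f\in\mathcal B^+_b$, we have
\begin{equation}\label{lift}
\bar\nu(\bar f)=\nu(f),\qquad\bar\psi(z,\bar f)=m\big(\psi(x,f)-b(x)f(x)\big).
\end{equation}

\emph{Step 2: $\bar V_t\bar f(x,m)=mV_tf(x)$.} Apply the $n$-th truncation to the lifted process, in terms of the first coordinate and of the original jumps $\nu$. This gives $\bar\psi^n$ and $\bar V^n$. For bounded $F\ge0$ and a finite horizon, use \eqref{FK} with a large constant potential. The integrand is then non-negative and increasing in both $u$ and $n$. Picard iteration from $0$ shows that $\bar V^n_tF$ increases with $n$. The limit solves the equation for $\bar V_tF$, because a path that is alive at time $t$ stays in some $D_n$ up to that time. So $\bar V^n_tF\uparrow\bar V_tF$, and by monotone convergence this holds for all Borel $F\ge0$.

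Now fix $n$ and $f\in\mathcal B_b^+$, and let $\tau_n$ be the exit time of $\xi$ from $D_n$. The function $U=m^{-1}\bar V^nF$, with $F=\bar f\wedge j$, solves
\[
U_t(z)=\Ex_z\Big[\e^{-\int_0^tb(\xi_r)\ud r}\,\frac{F(\xi_t,m_t)}{m_t}\Ind{t<\tau_n}-\int_0^{t\wedge\tau_n}\e^{-\int_0^sb(\xi_r)\ud r}\,\Psi\big((\xi_s,m_s),U_{t-s}\big)\,\ud s\Big],
\]
where $\Psi(z,U)=m^{-1}\bar\psi^n(z,mU)$. This $\Psi$ is the truncated mechanism without its $b$ term, with $U$ evaluated at the weights given to the offspring. So it is Lipschitz on bounded sets and bounded below by $-c_n\|U\|$, for some constant $c_n$. Gronwall's lemma bounds $U$ uniformly in $j$. Letting $j\to\infty$, we see that $m^{-1}\bar V^n\bar f$ is the unique solution, bounded on finite time intervals, of this equation with $F=\bar f$. By \eqref{lift} and \eqref{FK}, $V^n_tf(x)$ is also a solution. Hence $\bar V^n_t\bar f=mV^n_tf$. Letting $n\to\infty$ proves the claim for bounded $f$, and monotone convergence extends it to all Borel $f\ge0$.

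Define the projection of a measure $\bar\mu$ on $\bar E$ to be $\int m\,\bar\mu(\cdot,\ud m)$. The measure $\mu$ is the projection of the finite measure $\int\chi(x)^{-1}\delta_{(x,\chi(x))}\,\mu(\ud x)$. Start $\bar X$ from there. By the identity just proved, its projection $X$ is Markov with cumulant semigroup $V$.

\emph{Step 3: projecting the decomposition.} By Step 2, $\bar w=mw$ is excessive for $\bar V$. The lifted quantities are
\[
\bar\psi_0'(z,\bar w(z))=\psi_0'(x,w(x))-b(x),\qquad\bar k=k-b,\qquad\bar B=mB,\qquad\bar q=q .
\]
The first identity shows that \eqref{C} holds for $\bar w$, so Theorem \ref{main} applies to $\bar X$. Project the masses as above, and project the particles by forgetting their weights.

The product of $\bar M_t$ and the killing functional of $\bar\xi$ is $M_t$. So the projected particles move as $\xi^w$ and branch at rate $q$. By \eqref{lift}, $\bar R(z,\cdot)$ projects to $mR(x,\cdot)$. The tilted process of $\bar X$ is the lift of the $(\xi^\dag,\psi^\circ)$-superprocess, so by Step 2 it projects to that process. The projection of $m^{-1}\bar\NN^\dag_z$ satisfies \eqref{N} wherever $\bar\NN^\dag_z$ is given by Proposition \ref{DK} i), and it plays the role of $\NN^\dag_x$. The two Poissonian rates thus project to those of Definition \ref{dress}. Finally, a Poisson measure with intensity $\bar w\bar\Lambda_t$ projects to a Poisson measure with intensity $w\Lambda_t$. The projected pair $(\Lambda,Z)$ therefore has all the stated properties.
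\end{proof}

\end{document}
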